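# A Short Proof of the Optimal Lower Bound for Equivalence Testing with Conditional Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Canonne and Kamath proved that testing whether two unknown distributions on $[n]$ are equal or $1/4$-far requires $\Omega(\sqrt{\log\log n})$ adaptive conditional samples. We give a short, self-contained proof of the stronger bound $\log_2\log_2 n-7$. This is optimal up to a constant factor, and it removes a $\mathrm{poly}(\log\log\log n)$ loss from the best previous lower bound. The proof is a hybrid argument that changes the weight of one domain element at a time.

## 1. Introduction

In the conditional sampling model [CFGM16, CRS15], an equivalence tester has access to two unknown distributions $D_1,D_2$ on $[n]=\{1,\dots,n\}$. A *query* names one of the two distributions and a nonempty set $S\subseteq[n]$. It returns an independent sample from that distribution conditioned on $S$. The tester may be randomized and adaptive.

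An *$\varepsilon$-tester* must accept with probability at least $2/3$ if $D_1=D_2$, and reject with probability at least $2/3$ if
$$d_{\rm TV}(D_1,D_2)=\max_{H\subseteq[n]}|D_1(H)-D_2(H)|\ge\varepsilon .$$
All distributions in our proof have full support, so conventions about sets of mass zero do not matter. Logarithms are in base 2 unless indicated.

### Previous results

Testing equality to a *known* distribution takes a number of queries independent of $n$ [CRS15]. The main theorem of Acharya, Canonne and Kamath [ACK18] shows that two unknown distributions are harder: every $1/4$-tester needs $\Omega(\sqrt{\log\log n})$ queries. Chakraborty, Chakraborty and Kumar [CCK24] improved this to $\Omega(\log\log n/\mathrm{poly}(\log\log\log n))$. That is the best previous lower bound; see [Kam26, Table 1] for a recent summary.

For fixed $\varepsilon$, Falahatgar et al. [FJOPS15] gave a tester with $\tilde O(\log\log n)$ queries. Adar, Fischer and Levi [AFL25] reduced this to $O(\log\log n)$.

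### What is new

**Theorem 1.** *For all sufficiently large $n$, every $1/4$-tester for equivalence on $[n]$ makes at least $\log\log n-7$ queries in the worst case.*

Theorem 1 implies the equivalence-testing lower bounds of [ACK18] and [CCK24]. Section 5 changes the constants to cover every fixed $\varepsilon\in(0,1)$. Together with [AFL25], this shows that the query complexity is $\Theta(\log\log n)$ for every such $\varepsilon$.

Our main contribution is the simplicity of the proof. The proof in [ACK18] first reduces to the "core adaptive testers" of [CFGM16]. It then classifies the sizes of all atoms generated by the query sets, proves concentration for the intersection of every atom with every weight class, and runs a three-part induction over the queries. The proof in [CCK24] keeps core testers and atoms, and adds an intermediate oracle that must be shown to approximate the true one.

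We need none of these steps, and we use no result from earlier work on the model. The tools are Chebyshev's inequality, a coupling of coins, and a telescoping sum.

### The idea

We place $\Theta(n/\log n)$ spikes of random heights at random positions on a flat background. To get a far distribution, we double or halve each spike at random, preserving its mean.

We compare the two situations one spike at a time. When everything except the height of one spike is fixed, each query reduces to a coin toss that decides whether the sample comes from that spike. A $q$-query tester thus becomes a binary tree of depth $q$. We deduce that perturbing one spike changes the acceptance probability by $O(2^q/n)$. Perturbing all the spikes therefore changes it by $O(2^q/\log n)$.

Several ingredients have precedents:

- Geometrically spaced weight classes of equal total mass appear in [CRS15, ACK18], and random multiplicative perturbations appear in [Pan08].
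- Binary search over scales underlies the algorithms of [FJOPS15, AFL25] and the mass-estimation lower bound of [AFL25].
- The idea of shrinking the decision tree by fixing input-independent oracle randomness appears in [CCK24], for their approximate oracle.
- Replacing variables one at a time so that first-order terms cancel is Lindeberg's method [Lin22].

## 2. The hard instances

We describe distributions by weights. For $u:[n]\to(0,\infty)$, write $u(S)=\sum_{y\in S}u(y)$ and $D_u=u/u([n])$. A query $S$ to $D_u$ returns $y\in S$ with probability $u(y)/u(S)$. Let $e_x$ be the indicator function of $\{x\}$, and let $\mathbf 1$ be the all-ones function. Set
$$L=\lfloor\tfrac12\log n\rfloor,\qquad m=\lceil 4n/L\rceil=o(n).$$

We use two kinds of random variables.

- A *height* $a$ equals $2^j$ with probability $2^{-j}$ for $j=1,\dots,L$, and equals $0$ otherwise. This is a truncated St. Petersburg variable. Note that $\mathbb E a=L$ and $a\le\sqrt n$.
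- A *multiplier* $c$ equals $2$ with probability $1/3$ and $1/2$ with probability $2/3$. Note that $\mathbb E c=1$.

If $a$ and $c$ are independent, then every nondecreasing function $p:[0,\infty)\to[0,1]$ satisfies
$$\mathbb E\big[\,a\,|p(ca)-p(a)|\,\big]=\mathbb E_c\sum_{j=1}^L\big|p(c2^j)-p(2^j)\big|\le1, \tag{1}$$
because the sum telescopes for both values of $c$.

Let $(x_1,\dots,x_m)$ be a uniformly random tuple of distinct elements of $[n]$. Draw heights $a_1,\dots,a_m$ and multipliers $c_1,\dots,c_m$, independently of each other and of the tuple. Define
$$w=\mathbf 1+\sum_{k=1}^m a_ke_{x_k},\qquad \tilde w=\mathbf 1+\sum_{k=1}^m c_ka_ke_{x_k}.$$
The yes-instance is $(D_w,D_w)$ and the no-instance is $(D_w,D_{\tilde w})$.

**Lemma 2.** *With probability $1-o(1)$, we have $d_{\rm TV}(D_w,D_{\tilde w})>1/4$.*

*Proof.* Let $H=\{x_k:c_k=2\}$ and $A=\sum_{k:\,c_k=2}a_k$. The three sums $\sum_k a_k$, $\sum_k c_ka_k$ and $A$ have means $mL$, $mL$ and $mL/3$, where $mL=(4+o(1))n$. Each is a sum of independent terms in $[0,2\sqrt n]$, so its variance is at most $2\sqrt n\cdot mL=O(n^{3/2})$. By Chebyshev's inequality, with probability $1-O(n^{-1/4})$ all three are within $n^{7/8}$ of their means. In that case, since $|H|\le m=o(n)$,
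$$D_{\tilde w}(H)-D_w(H)=\frac{|H|+2A}{n+\sum_k c_ka_k}-\frac{|H|+A}{n+\sum_k a_k}=\frac8{15}-\frac4{15}+o(1)>\frac14.\qquad\blacksquare$$

## 3. Perturbing one spike

Fix a tester that makes at most $q$ queries. By adding dummy queries, we may assume that it makes exactly $q$. Let $\operatorname{acc}(u,v)$ be its acceptance probability on $(D_u,D_v)$.

**Lemma 3.** *Fix $u,v:[n]\to[1,\infty)$ and a nonempty set $X\subseteq[n]$. Let $x$ be uniform in $X$, let $a$ be a height, and let $c$ be a multiplier, all independent. Then*
$$\Big|\,\mathbb E\big[\operatorname{acc}(u+ae_x,\;v+cae_x)-\operatorname{acc}(u+ae_x,\;v+ae_x)\big]\Big|\le\frac{2^{q+2}}{|X|}.$$

*Proof.* Say that a coin has *odds* $z\ge0$ if it shows heads with probability $p=z/(1+z)$. Equivalently, $p=z(1-p)$.

**Step 1: The tester is a binary tree of coins.** Consider the input $(u+\alpha e_x,\;v+\beta e_x)$ for arbitrary $\alpha,\beta\ge0$. A query $S$ to the first distribution can be answered as follows.

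> Draw a *default answer* from $D_u$ conditioned on $S$. Toss a coin with odds $\lambda\alpha$, where $\lambda=e_x(S)/u(S)$. Return $x$ on heads, and return the default answer on tails.

This simulation is exact. If $x\notin S$, the coin always shows tails. If $x\in S$, it shows heads with probability $\alpha/(u(S)+\alpha)$, so each $y\in S$ is returned with probability $(u(y)+\alpha e_x(y))/(u(S)+\alpha)$. Queries to the second distribution are answered in the same way, with $v,\beta$ in place of $u,\alpha$.

Draw the default answers in advance, independently for each time step, each of the two distributions and each nonempty $S$. Let $\omega$ consist of these answers and the tester's internal randomness. Then $\omega$ is independent of $(x,a,c)$, so it suffices to prove the bound for each fixed $\omega$.

Fix $\omega$, and let $S_1,\dots,S_q$ be the sets queried when every coin shows tails. In that run the tester sees only default answers, so *these sets do not depend on $x$*.

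Now fix $x$ as well. The run is determined by the coin outcomes, so it is a walk down a complete binary tree of depth $q$ whose leaves are labelled "accept" or "reject". (Where $x\notin S$, heads is impossible, and we let the heads subtree be a copy of the tails subtree.) Each internal node $\nu$ has a coin with heads probability $p_\nu$ and odds $z_\nu$. Here $z_\nu=\lambda_\nu\alpha$ or $z_\nu=\lambda_\nu\beta$, according to which distribution $\nu$ queries.

The tree, its queries, its leaf labels and the numbers $\lambda_\nu$ do not depend on $(\alpha,\beta)$. We may toss the coins at all nodes in advance, independently. Number the internal nodes on the all-tails path $1,\dots,q$, starting from the root. Since $u,v\ge1$,
$$\lambda_i\le \frac{e_x(S_i)}{|S_i|}\qquad(i=1,\dots,q). \tag{2}$$

**Step 2: Split at the first head.** Let $f$ be the probability that the output differs from the label of the all-tails leaf. Depending on that label, the acceptance probability is either $f$ for all $(\alpha,\beta)$ or $1-f$ for all $(\alpha,\beta)$. So it suffices to bound the change in $f$.

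Let $B_i$ be the event that the walk started at the heads child of node $i$ reaches a leaf whose label differs from that of the all-tails leaf. This event depends only on the $2^{q-i}-1$ coins in that child's subtree. Splitting according to the first head and using $p_i=z_i(1-p_i)$, we get
$$f=\sum_{i=1}^q(1-p_1)\cdots(1-p_{i-1})\,p_i\Pr[B_i]=\sum_{i=1}^q z_ig_i, \tag{3}$$
where
$$g_i=\Pr[\text{coins }1,\dots,i\text{ all show tails, and }B_i\text{ holds}].$$
Thus $g_i$ is the probability of a fixed event that depends on only $N_i=i+2^{q-i}-1$ coins.

**Step 3: Compare the two inputs.** From now on, unprimed quantities are evaluated at $(\alpha,\beta)=(a,a)$ and primed quantities at $(\alpha,\beta)=(a,ca)$.

The two versions of the coin at $\nu$ can be coupled to disagree with probability $|p'_\nu-p_\nu|$. A union bound gives $|g_i'-g_i|\le\sum_\nu|p'_\nu-p_\nu|$, where the sum is over the $N_i$ relevant coins. Each term is either $0$ or $|p(ca)-p(a)|$ for the nondecreasing function $p(t)=\lambda_\nu t/(1+\lambda_\nu t)$. Hence, by (1),
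$$\mathbb E_{a,c}\big[\,a\,|g_i'-g_i|\,\big]\le N_i. \tag{4}$$

Next, $z_i=\lambda_ia$, and $z_i'$ is $z_i$ or $cz_i$ according to which distribution node $i$ queries. Since $z_ig_i$ does not depend on $c$ and $\mathbb Ec=1$, we have $\mathbb E_{a,c}[z_ig_i]=\mathbb E_{a,c}[z_i'g_i]$. Combining this with (3), the bound $0\le z_i'\le2\lambda_ia$, and (4) gives
$$\big|\mathbb E_{a,c}[f'-f]\big|=\Big|\sum_{i=1}^q\mathbb E_{a,c}\big[z_i'(g_i'-g_i)\big]\Big|\le2\sum_{i=1}^q\lambda_iN_i .$$

Finally, we average over $x$. Since $S_i$ does not depend on $x$, (2) gives $\mathbb E_x\lambda_i\le\Pr[x\in S_i]/|S_i|\le1/|X|$. Also,
$$\sum_{i=1}^qN_i=\binom q2+2^q-1\le2^{q+1}.$$
Therefore $|\mathbb E_{x,a,c}[f'-f]|\le2^{q+2}/|X|$. $\blacksquare$

## 4. Proof of Theorem 1

For $k=0,\dots,m$, define the hybrid
$$w_k=\mathbf 1+\sum_{\ell\le k}c_\ell a_\ell e_{x_\ell}+\sum_{\ell>k}a_\ell e_{x_\ell},$$
so that $w_0=w$ and $w_m=\tilde w$.

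Fix $k\ge1$ and condition on $(x_\ell,a_\ell,c_\ell)$ for all $\ell\ne k$. This fixes the functions $u=w-a_ke_{x_k}$ and $v=w_{k-1}-a_ke_{x_k}$, and both are at least $1$ everywhere. The variables $x_k,a_k,c_k$ remain independent, and $x_k$ is uniform on the $n-m+1$ unused positions. Since
$$w=u+a_ke_{x_k},\qquad w_{k-1}=v+a_ke_{x_k},\qquad w_k=v+c_ka_ke_{x_k},$$
Lemma 3 applies. Averaging over the conditioning gives
$$\big|\mathbb E\operatorname{acc}(w,w_k)-\mathbb E\operatorname{acc}(w,w_{k-1})\big|\le\frac{2^{q+2}}{n-m+1}.$$
Summing over $k$, we obtain
$$\big|\mathbb E\operatorname{acc}(w,\tilde w)-\mathbb E\operatorname{acc}(w,w)\big|\le\frac{m\,2^{q+2}}{n-m+1}=(32+o(1))\frac{2^q}{\log n}. \tag{5}$$

A $1/4$-tester has $\mathbb E\operatorname{acc}(w,w)\ge2/3$. By Lemma 2, it also has $\mathbb E\operatorname{acc}(w,\tilde w)\le1/3+o(1)$. So (5) forces
$$2^q\ge\Big(\frac1{96}-o(1)\Big)\log n .$$
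Since $96<2^7$, we conclude that $q\ge\log\log n-7$ for all sufficiently large $n$. $\blacksquare$

## 5. Every fixed distance

The same proof works even when the two distributions are promised to be either equal or nearly disjoint.

**Theorem 4.** *For every fixed $\varepsilon\in(0,1)$, every $\varepsilon$-tester for equivalence on $[n]$ makes at least $\log\log n-O_\varepsilon(1)$ queries in the worst case.*

*Proof.* Choose an integer $K\ge2$ such that
$$\delta:=\frac{K-1}{K+1}\cdot\frac{2K}{2K+1}>\varepsilon .$$
Set $L=\lfloor\frac12\log_Kn\rfloor$ and $m=\lceil2Kn/L\rceil$. Let a height equal $K^j$ with probability $K^{-j}$ for $j=1,\dots,L$, and $0$ otherwise. Let a multiplier equal $K$ with probability $1/(K+1)$, and $1/K$ otherwise. Sections 2–4 treat the case $K=2$. In general we still have $\mathbb Ea=L$, $a\le\sqrt n$ and $\mathbb Ec=1$, and (1) holds with $K^j$ in place of $2^j$.

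In Lemma 2, define $H$ and $A$ using the indices with $c_k=K$. The three sums now have terms in $[0,K\sqrt n]$ and means $mL$, $mL$ and $mL/(K+1)$, where $mL=(2K+o(1))n$. Also, $w(H)=|H|+A$ and $\tilde w(H)=|H|+KA$. So with probability $1-o(1)$ we have $D_{\tilde w}(H)-D_w(H)=\delta+o(1)>\varepsilon$.

In Lemma 3, the only change is that $z_i'\le K\lambda_ia$, which gives the bound $K2^{q+1}/|X|$. The hybrid argument then yields $1/3-o(1)\le(4K^2+o(1))\,2^q/L$. Hence $2^q=\Omega_\varepsilon(\log n)$. $\blacksquare$
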